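\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Global regularity of arbitrarily large solutions for a multi-dimensional generic non-conservative compressible two-fluid model with capillarity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generic non-conservative compressible two-fluid model in $\R^2$ and $\R^3$, with two velocities, viscosities proportional to the densities, Korteweg stresses and the pressure relation $P^+-P^-=f(\alpha^-\rho^-)$. The pressures may grow at most cubically in three dimensions, and like any power in two.
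First, for quantum capillarity with coefficient equal to the square of the viscosity, we prove that all smooth data in which both phases are present give a unique global smooth solution, and that neither phase ever disappears. No smallness, symmetry or sign condition on $f'$ is required.
Second, we show that this relation between capillarity and viscosity is needed only in the vacuum limit. At positive densities their dimensionless ratio may vary slowly in any compact subset of $(0,\infty)$ if $d=2$, and of $(1/9,5)$ if $d=3$.
Third, for a common pressure in $\R^3$, every such solution converges uniformly to equilibrium with all its derivatives.
The main tool is a weighted $L^p$ estimate, with $p>d$, for the effective velocities and the logarithmic density gradients of both phases taken together.
\end{abstract}

\section{Introduction}
\subsection{Background}
Averaged two-fluid equations describe a mixture, such as a bubbly liquid, by one density and one velocity per phase, without resolving the interfaces; see \cite{BDGG,Ishii}. We consider the generic model with capillarity in $\R^d$, $d=2,3$:
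\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t(\alpha^\pm\rho^\pm)+\dv(\alpha^\pm\rho^\pm u^\pm)=0,\\
&\partial_t(\alpha^\pm\rho^\pm u^\pm)+\dv(\alpha^\pm\rho^\pm u^\pm\otimes u^\pm)+\alpha^\pm\nabla P^\pm(\rho^\pm)=\dv(\alpha^\pm\tau^\pm+\mathcal K^\pm),\\
&P^+(\rho^+)-P^-(\rho^-)=f(\alpha^-\rho^-),\qquad \alpha^++\alpha^-=1 .
\end{aligned}\right.
\end{equation}
The unknowns are the volume fractions $\alpha^\pm$, the densities $\rho^\pm$ and the velocities $u^\pm$, and $f$ is the capillary pressure. With $R^\pm:=\alpha^\pm\rho^\pm$, the viscous and Korteweg stresses are given by
\[
\tau^\pm=2\nu^\pm\rho^\pm\,\mathbb Du^\pm,\qquad
\dv\mathcal K^\pm=\kappa^\pm R^\pm\nabla\Big(m^\pm(R^\pm)\Delta R^\pm+\tfrac12(m^\pm)'(R^\pm)|\nabla R^\pm|^2\Big),
\]
where $\nu^\pm,\kappa^\pm>0$ and $\mathbb Du$ is the symmetric part of $\nabla u$. Given constants $\bar R^\pm>0$, we prescribe
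\begin{equation}\label{data}
(R^\pm,u^\pm)|_{t=0}=(R_0^\pm,u_0^\pm),\qquad R_0^\pm-\bar R^\pm,\ u_0^\pm\in H^\infty:=\bigcap_{k\ge0}H^k(\R^d),\qquad \inf R_0^\pm>0 .
\end{equation}

Three obstacles stand in the way of a large-data theory.
\begin{itemize}
\item \textbf{Supercriticality.} For $d=3$ the energy does not control the velocities at small scales, just as for the Navier--Stokes equations.
\item \textbf{Loss of a phase.} If $R^+$ or $R^-$ reaches zero, the corresponding momentum equation degenerates. The energy does not prevent this.
\item \textbf{Non-conservative coupling.} The forces $\alpha^\pm\nabla P^\pm$ are not gradients, and a dilute phase is driven by the density gradient of the other one. If $f'\not\equiv0$, these forces do not derive from a free energy.
\end{itemize}

For $f\equiv0$, Bresch--Desjardins--Ghidaglia--Grenier \cite{BDGG} constructed global weak solutions on the torus, and Bresch--Huang--Li \cite{BHL} treated the one-dimensional problem without capillarity. Global strong solutions near equilibrium were obtained in \cite{CWYZ,EWW,WYZ,XC} and, very recently, in \cite{HLWZ,WWZ}. Wu--Yao--Zhang \cite{WYZin} proved instability when $f'>0$ at equilibrium.

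The starting point of this paper is the work of Shou--Wu--Yao--Zhang \cite{SWYZ}, who obtained global strong solutions with large velocities. They require a stability condition on $f'$ and a capillarity coefficient $\kappa$ that is large in terms of the data. Their initial densities are within $O(\kappa^{-1/2})$ of equilibrium, and for $d\geq3$ the limiting incompressible flows must be globally regular. To our knowledge, no global regularity result for \eqref{sys} with fixed coefficients and general data has been available in dimension $d\ge2$.

For a single fluid there has been rapid progress. Following Haspot's study of the effective velocity \cite{Haspot}, Huang--Meng--Zhang \cite{HMZ} proved large-data regularity on the torus for $m(s)=1/s$ and $\kappa=\nu^2$, with adiabatic exponent $\gamma<8/3$ if $d=3$. The whole space is treated in \cite{GHL,HGL}. Li--L\"u--Zhou \cite{LLZ} reached $\gamma<3$ in bounded domains, and Huang--Zhou \cite{HZ} reached $\gamma=3$ with a Poisson coupling. Sublinear viscosities $\mu(\rho)$ are studied in \cite{GHMZ,HLZ,HM}. In all these works the capillarity is an exact multiple of $\mu'(\rho)^2/\rho$, and the dispersive range $\kappa>\nu^2$ is excluded. They also use that the pressure force is the gradient of a function of the fluid's own density.

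This paper contains three results.
\begin{itemize}
\item[(1)] \textbf{Global regularity for all data.} For $m^\pm(s)=1/s$ and $\kappa^\pm=(\nu^\pm)^2$, every solution of \eqref{sys}--\eqref{data} is global and smooth, and both phases remain present everywhere.
\item[(2)] \textbf{General capillarity laws.} The same holds for an infinite-dimensional family of laws, including dispersive ones, which obey no algebraic relation at positive densities.
\item[(3)] \textbf{Return to equilibrium.} If $d=3$ and $f\equiv0$, the densities are bounded above and below uniformly in time, and the solution tends to equilibrium.
\end{itemize}

The remainder of this section gives the reformulation, the precise statements and the strategy. Section \ref{sec2} proves global regularity, and Section \ref{sec3} treats large times. The appendices contain the analysis of the pressure relation, two inequalities and the local theory.

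\subsection{Reformulation}
As in \cite{BDGG}, the last line of \eqref{sys} determines $\alpha^\pm$ and $\rho^\pm$ as smooth functions of $\mathbf R=(R^+,R^-)\in(0,\infty)^2$; see Appendix \ref{appA}. So are the enthalpies
\[
h^\pm:=\int_0^{\rho^\pm}\frac{(P^\pm)'(s)}{s}\,{\rm d}s,\qquad\text{which satisfy}\quad \alpha^\pm\nabla P^\pm(\rho^\pm)=R^\pm\nabla h^\pm .
\]
The strength of capillarity relative to viscosity is measured by
\begin{equation}\label{defa}
a^\pm(s):=\frac{\kappa^\pm\,s\,m^\pm(s)}{(\nu^\pm)^2}.
\end{equation}
We drop the phase index from formulas that hold for each phase. For a function $\phi$ on $(0,\infty)$ we write $\dot\phi(s):=s\phi'(s)$, and such functions are evaluated at $R$ unless otherwise stated. Put
\[
\ell:=\log R,\qquad q:=\nabla\ell,\qquad D_t:=\partial_t+u\cdot\nabla,\qquad
\mathbb T:=a\nabla q+\dot a\big(q\otimes q-\tfrac12|q|^2{\rm Id}\big).
\]
Both $\dv\mathcal K$ and $\nu^2\dv(R\mathbb T)$ are equal to $\nu^2R\nabla\big(a\dv q+\frac12(a+\dot a)|q|^2\big)$. Since $D_t\ell=-\dv u$, we obtain
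\begin{equation}\label{uq}
RD_tu=\dv\big(R(2\nu\mathbb Du+\nu^2\mathbb T)\big)-R\nabla h,\qquad
RD_tq=-\dv(R\nabla u^\top).
\end{equation}
Hence the effective velocity $w:=\nu^{-1}u+q$ and the logarithm of the density solve
\begin{align}
&\partial_tw+(u-\nu q)\cdot\nabla w-\nu\Delta w=F:=\frac{\nu}{R}\dv\big(R(\mathbb T-\nabla q)\big)-\frac1\nu\nabla h,\label{weq}\\
&\partial_t\ell-\nu\Delta\ell=\nu\big(|q|^2-w\cdot q-\dv w\big).\label{leq}
\end{align}

For a parameter $\eta\in(0,1)$, define
\begin{equation}\label{defZ}
\chi:=\big((a-1)^2+\eta^2\big)^{1/4},\qquad \sigma:=\frac{a-1}{\chi},\qquad y:=\chi q,\qquad Z:=(w,y)\in\R^{2d}.
\end{equation}
The field $y$ is a gradient, and $\nabla y=\chi\nabla q+\dot\chi\,q\otimes q$. By \eqref{uq},
\[
RD_ty=-\dv(R\chi\nabla u^\top)+\dot\chi R\big(\nabla u^\top q-q\dv u\big).
\]
Inserting $u=\nu(w-q)$ and using \eqref{weq}, we arrive at the system on which the paper rests:
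\begin{equation}\label{Zeq}
RD_tZ=\nu\dv\big(R(\mathcal M\nabla Z+E)\big)+\nu R\,(0,G)-\nu^{-1}R\,(\nabla h,0).
\end{equation}
Here $\mathcal M$ acts on pairs of $d\times d$ matrices by
\begin{equation}\label{defM}
\mathcal M(X,Y):=(X+\sigma Y,\ Y-\chi X^\top),
\end{equation}
and
\[
E:=\Big((\dot a-\sigma\dot\chi)\,q\otimes q-\tfrac12\dot a|q|^2{\rm Id},\ -\dot\chi\,q\otimes q\Big),\qquad
G:=\dot\chi\big(\nabla(w-q)^\top q-q\dv(w-q)\big).
\]
If $a$ takes values in a compact interval $I$ and $|\dot a|\le1$, then
\begin{equation}\label{EG}
|E|\le C|\dot a||q|^2,\qquad |G|\le C|\dot a||q|\big(|\nabla Z|+|q|^2\big),\qquad C=C(d,I,\eta).
\end{equation}

\subsection{Main results}
Let $\mathcal B$ be the set of smooth functions $\phi$ on $(0,\infty)$ such that $(s\partial_s)^k\phi$ is bounded for every $k\ge0$. Our assumptions on the pressures are the following.
\begin{itemize}
\item[(H1)] The functions $P^\pm$ are smooth and positive, $\gamma^\pm:=\dot P^\pm/P^\pm\in\mathcal B$ and $\inf\gamma^\pm>1$. If $d=3$, then $P^\pm(s)\le Cs^3$ for $s\ge1$.
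\item[(H2)] The function $f$ is bounded, $f/P^-\in\mathcal B$ and $\inf (f/P^-)>-1$.
\end{itemize}
Condition (H2) holds for $f\equiv0$, and for every $f\in C_c^\infty(0,\infty)$ with $f>-P^-$. It restricts neither the sign nor the size of $f'(\bar R^-)$.

A \emph{smooth solution} on $[0,T)$ is a solution with $R^\pm>0$ and $R^\pm-\bar R^\pm,u^\pm\in C^1([0,T);H^\infty)$. We state the simplest case first.

\begin{theorem}\label{thm1}
Let $d\in\{2,3\}$, $m^\pm(s)=1/s$ and $\kappa^\pm=(\nu^\pm)^2$, with arbitrary $\nu^+,\nu^->0$. Let $P^\pm(s)=A^\pm s^{\gamma^\pm}$, where $A^\pm>0$, $\gamma^\pm>1$, and $\gamma^\pm\le3$ if $d=3$. Assume {\rm(H2)}. Then, for all data \eqref{data}, the system \eqref{sys} has a unique smooth solution on $[0,\infty)$. For each $T>0$ there is a constant $C_T$ such that
\begin{equation}\label{bounds}
C_T^{-1}\le\alpha^\pm\le1-C_T^{-1},\qquad C_T^{-1}\le\rho^\pm\le C_T\qquad\text{on }[0,T]\times\R^d .
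\end{equation}
\end{theorem}

Theorem \ref{thm1} is the case $a^\pm\equiv1$ of the next result. Set
\[
J_2:=(0,\infty),\qquad J_p:=\Big(\big(1-\tfrac2p\big)^2,\ \tfrac{p+2}{p-2}\Big)\quad(p>2),\qquad\text{so that}\quad J_3=\big(\tfrac19,5\big).
\]

\begin{theorem}\label{thm2}
Let $d\in\{2,3\}$ and let $I\subset J_d$ be a compact interval. There is $\ve_0=\ve_0(d,I)>0$ with the following property. Assume {\rm(H1)}, {\rm(H2)} and
\begin{itemize}
\item[\rm(H3)] $a^\pm\in\mathcal B$, and $a^\pm(s)\in I$, $|\dot a^\pm(s)|\le\ve_0$ for all $s>0$.
\end{itemize}
For all data \eqref{data}, the system \eqref{sys} has a unique maximal smooth solution, defined on $[0,T^*)$. If $T^*<\infty$, then $R^\pm$ are bounded on $[0,T^*)\times\R^d$, and the infimum of $\min\{R^+,R^-\}$ on this set is zero. If moreover
\begin{itemize}
\item[\rm(H4)] $|a^\pm(s)-1|\le Cs^\delta$ for $0<s\le1$, for some $C,\delta>0$,
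\end{itemize}
then $T^*=\infty$, and \eqref{bounds} holds for every $T>0$.
\end{theorem}

\begin{remark}
The number $\ve_0$ does not depend on the data, the pressures or the viscosities. Given any ratios $\kappa^\pm/(\nu^\pm)^2\in J_d$ and any $s_*>0$, there are laws $m^\pm$ that satisfy (H3)--(H4) and equal $1/s$ for all $s\ge s_*$. It suffices to let $a^\pm$ move slowly to the value $1$ as $\log s$ decreases below $\log s_*$. In two dimensions every capillarity coefficient is thus allowed. The same laws then give global solutions for all data.
\end{remark}

\begin{remark}
In contrast with \cite{SWYZ}, the coefficients are fixed independently of the data, the density variations are arbitrary, and no stability condition is imposed. In three dimensions nothing is assumed about the solenoidal parts of $u_0^\pm$. On the other hand, \cite{SWYZ} allows any $m$ and any dimension. Our hypotheses exclude $m\equiv1$, and we do not claim global regularity when (H4) fails. For $d=3$ the ratio $a^\pm$ stays below $5$, so the results say nothing about the incompressible limit $\kappa\to\infty$. The exponent $3$ in (H1) is the energy-critical one.
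\end{remark}

For a common pressure we also describe the large-time behavior.

\begin{theorem}\label{thm3}
Let $d=3$ and $f\equiv0$, and assume {\rm(H1)}, {\rm(H3)} and {\rm(H4)}. For all data \eqref{data}, the bounds \eqref{bounds} hold with a constant independent of $T$, and for every $k\ge0$
\[
\sup_{t\ge0}\|(\nabla R^\pm,u^\pm)(t)\|_{H^k}<\infty,\qquad
\lim_{t\to\infty}\|(R^\pm-\bar R^\pm,u^\pm)(t)\|_{W^{k,\infty}}=0 .
\]
\end{theorem}

\subsection{Strategies}
The proof of Theorem \ref{thm2} has four steps.

(1) We write $h^\pm$ as the derivative of a convex free energy plus a \emph{bounded} remainder. This gives an entropy estimate even though the system has no free energy. We use the Bresch--Desjardins entropy \cite{BDL,BDGG}, mixed with the energy as in \cite{BDZ}. Taking the same mixing constant for both phases allows $\nu^+\neq\nu^-$. As in \cite{LLZ}, the estimate bounds $R^\pm$ in $L^2_tL^\infty_x$.

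(2) Weighted moments of a velocity go back to \cite{MV,Haspot}. Here the moments of $w^\pm$ do not close on their own, and we estimate $\sum\int R|Z|^p$ instead. Augmented systems of this kind are known in $L^2$ \cite{BDD,BGL}. With the weight $\chi$ of \eqref{defZ}, the matrix $\mathcal M$ is $L^p$-dissipative in the sense of \cite{CM} whenever $a\in J_p$. The errors caused by $\dot a$ are absorbed by the dissipation. The coupling is controlled because the force of phase $j$ on phase $i$ carries the factor $\min\{R^i,R^j\}$. Taking $p>d$ bounds $R^\pm$ from above, and shows that $Z$ is bounded away from vacuum.

(3) Near vacuum, (H4) puts $a$ in every $J_p$. Together with step (2), this bounds all moments. Weighted energy estimates then give $|\nabla^kZ|\le C_{k,\theta}R^{-\theta}$ for every $k$ and every $\theta>0$.

(4) Each term of the force $F$ in \eqref{weq} contains a positive power of a density, which beats this loss. The maximum principle bounds $w$, and \eqref{leq} then bounds $\log R$ from below. No De Giorgi or Moser iteration is needed.

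For Theorem \ref{thm3} we use that the total dissipation is finite, so that the solution eventually enters a regime where $\nabla Z$ is small.

\subsection{Notations}
Integrals without a domain are over $\R^d$. A sum without an index is over the two phases, and $i,j\in\{+,-\}$ are phase indices. We use $(\nabla u)_{kl}=\partial_lu_k$, $(\dv\mathbb T)_k=\partial_l\mathbb T_{kl}$ and Euclidean norms for tensors. The skew part of $\nabla u$ is $\mathbb Au$. For a field $U$ we set
\[
[U]_n:=\sum_{k=0}^n|\nabla^kU|^{\frac1{k+1}} .
\]
By the chain rule, $|\nabla^k\phi(R)|\le C[q]_{k-1}^k$ for $\phi\in\mathcal B$ and $k\ge1$. Under (H3), the functions $\chi,1/\chi,\sigma$ belong to $\mathcal B$. Induction on $n$ then gives $[q]_n\le C[Z]_n$. For every $\eta$ we also have
\begin{equation}\label{equiv}
C^{-1}|Z|\le|u|+|q|\le C|Z|,\qquad |\nabla Z|\le C\big(|\nabla u|+|\nabla q|+|q|^2\big).
\end{equation}

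\section{Proof of Theorem \ref{thm2}}\label{sec2}
\subsection{A priori estimates}
Choose $p_0\in(d,4)$ such that $I\subset J_{p_0}$. Unless otherwise stated, $Z$ is defined with the parameter $\eta$ given by Lemma \ref{lemM} for $(p_0,I)$. The number $\ve_0\le1$ will be fixed in Lemmas \ref{lemE} and \ref{lemU}.

Let $(R^\pm,u^\pm)$ be the maximal smooth solution of Lemma \ref{lemloc}, and let $T\le T^*$ be finite. In this section constants may depend on $T$, the data and the constitutive laws. On each $[0,T']$ with $T'<T$, the densities are bounded above and below, so all the integrations by parts below are justified.

\begin{proposition}\label{prop}
Assume {\rm(H1)--(H3)}. The following hold on $[0,T)\times\R^d$.
\begin{itemize}
\item[\rm(a)] $R^\pm\le C$ and $\|R^\pm-\bar R^\pm\|_{L^2}\le C$.
\item[\rm(b)] If {\rm(H4)} holds, or if $R^\pm$ are bounded below on $[0,T)\times\R^d$ by a positive constant, then $\int R|\nabla^kZ|^r\le C_{k,r}$ for all $k\ge0$ and $r\ge2$.
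\item[\rm(c)] If {\rm(H4)} holds, then $R^\pm\ge C^{-1}$.
\end{itemize}
\end{proposition}

Parts (a), (b) and (c) are Lemmas \ref{lemU}, \ref{lemall} and \ref{lemlow}, respectively. We use the functions $\Theta$, $\omega_{ij}$, $W$, $g^i$, $\Pi_0$ and $K_0$ of $\mathbf R$ introduced in Appendix \ref{appA}.

\subsection{Entropy estimates}
Put $\varphi:=\sqrt R-\sqrt{\bar R}$ and $\mathcal D:=\sum\int R\big(|\nabla u|^2+|\nabla q|^2+|q|^4\big)$.

\begin{lemma}\label{lemE}
If $\ve_0$ is small enough, depending only on $d$ and $I$, then
\[
\sup_{[0,T)}\sum\int\big(R|Z|^2+\varphi^2\big)+\int_0^T\big(\mathcal D+\|\Theta\|_{L^\infty}\big)\,{\rm d}t\le C .
\]
\end{lemma}

\begin{proof}
The capillary force derives from the energy $\frac12\int\kappa m|\nabla R|^2=\frac12\int\nu^2aR|q|^2$. Therefore
\begin{equation}\label{en1}
\ddt\int\frac R2\big(|u|^2+\nu^2a|q|^2\big)+2\nu\int R|\mathbb Du|^2=-\int Ru\cdot\nabla h .
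\end{equation}
Test the first equation of \eqref{uq} with $q$, and the second with $u+2\nu q$. The terms $R\,\mathbb Du:\nabla q$ cancel, and we get
\begin{equation}\label{en2}
\ddt\int R\big(u\cdot q+\nu|q|^2\big)+\nu^2\int R\,\mathbb T:\nabla q+\int R\big(|\mathbb Au|^2-|\mathbb Du|^2\big)=-\int\nabla R\cdot\nabla h .
\end{equation}
Since $\int R|q|^4=-\int R\dv(|q|^2q)\le 4\int R|q|^2|\nabla q|$, we have the well-known inequality $\int R|q|^4\le16\int R|\nabla q|^2$ (cf.\ \cite{Jungel}). For small $\ve_0$ it follows that
\[
\int R\,\mathbb T:\nabla q\ge\tfrac12(\min I)\int R|\nabla q|^2 .
\]

Let $\nu_*:=\min\{\nu^+,\nu^-\}$ and
\[
\mathcal E:=\int W+\sum\int R\Big(\tfrac12|u|^2+\nu_*u\cdot q+\big(\nu_*\nu+\tfrac12\nu^2a\big)|q|^2\Big)\ \ge\ c\sum\int R|Z|^2 .
\]
By Lemma \ref{lemW}, $\nabla h^i=\nabla(\partial_iW)+\nabla g^i$, and
\[
\sum_i\int R^iu^i\cdot\nabla(\partial_iW)=\ddt\int W,\qquad
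\sum_i\nabla R^i\cdot\nabla(\partial_iW)=\frac{|\nabla\Pi_0|^2}{K_0}.
\]
Add \eqref{en1} and $\nu_*$ times \eqref{en2}, and sum over the phases. As $2\nu-\nu_*\ge\nu_*$, this gives
\begin{equation}\label{en3}
\ddt\mathcal E+c\mathcal D+\nu_*\int\frac{|\nabla\Pi_0|^2}{K_0}\le\sum\int Rg\,\big(\dv(u+\nu_*q)+q\cdot(u+\nu_*q)\big).
\end{equation}
Because $g$ is bounded, the right-hand side is at most $\frac c2\mathcal D+C\mathcal E+C\sum\int Rg^2$.

Now let $S(\mathbf R):=\sum\big(R\log(R/\bar R)-R+\bar R\big)\ge\sum\varphi^2$. We have $Rg^2\le CS$. Indeed, near $\bar{\mathbf R}$ this follows from $g(\bar{\mathbf R})=0$, and elsewhere from $S\ge c(1+|\mathbf R|)$. Moreover
\[
\ddt\int S=\sum\int Ru\cdot q\le C\mathcal E .
\]
Gr\"onwall's lemma bounds $\mathcal E+\int S$ and $\int_0^T\mathcal D$.

Finally, $\nabla\varphi=\frac12\sqrt R\,q$ and $\nabla^2\varphi=\sqrt R(\frac12\nabla q+\frac14q\otimes q)$. Thus $\varphi$ is bounded in $L^\infty_tH^1\cap L^2_tH^2$. If $d=3$, Agmon's inequality
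\begin{equation}\label{agmon}
\|\varphi\|_{L^\infty}^4\le C\|\nabla\varphi\|_{L^2}^2\|\nabla^2\varphi\|_{L^2}^2
\end{equation}
bounds $R$ in $L^2_tL^\infty_x$. If $d=2$, then $\|\varphi\|_{L^\infty}\le C_\theta\|\varphi\|_{H^1}^{1-\theta}\|\varphi\|_{H^2}^\theta$ for all $\theta\in(0,1)$, so $R$ is bounded in $L^r_tL_x^\infty$ for all finite $r$. In both cases \eqref{A3} bounds $\Theta$ in $L^1_tL_x^\infty$.
\end{proof}

\subsection{Weighted \texorpdfstring{$L^p$}{Lp} estimates and the upper bound of the densities}
For any $\eta$ and any $p\ge2$ we have
\begin{equation}\label{q4}
\int R|Z|^{p-2}|q|^4\le C\int R|Z|^{p-2}|\nabla Z|^2,\qquad C=C(d,p,I,\eta).
\end{equation}
To see this, integrate by parts and use $|y|\le|Z|$:
\[
\int R\chi^3|Z|^{p-2}|q|^4=\int|Z|^{p-2}|y|^2y\cdot\nabla R\le C\int R|Z|^{p-2}|q|^2|\nabla Z| .
\]
The Cauchy--Schwarz inequality then gives \eqref{q4}.

\begin{lemma}\label{lemp}
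Let $p>2$, let $I'\subset J_p$ be a compact interval, and define $Z$ with the parameter $\eta$ given by Lemma \ref{lemM} for $(p,I')$. There is $\ve_1=\ve_1(d,p,I,I')>0$ with the following property. If $s_0\in(0,\infty]$ is such that $a^\pm(s)\in I'$ and $|\dot a^\pm(s)|\le\ve_1$ for $s<s_0$, then
\begin{equation}\label{Lp}
\ddt\sum\int R|Z|^p\le C\|\Theta\|_{L^\infty}\sum\int R|Z|^p+C\sum\int_{\{R\ge s_0\}}R|Z|^{p-2}\big(|\nabla Z|^2+|q|^4\big).
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{Zeq} with $|Z|^{p-2}Z$ gives
\[
\frac1p\ddt\int R|Z|^p=\nu\int R\,Q-\frac1\nu\int R|Z|^{p-2}w\cdot\nabla h,
\]
where $Q:=-(\mathcal M\nabla Z+E):\nabla(|Z|^{p-2}Z)+|Z|^{p-2}y\cdot G$. Where $Z\ne0$, put $e=Z/|Z|$ and $\xi=\nabla Z^\top e$. Then
\[
\nabla(|Z|^{p-2}Z)=|Z|^{p-2}\big(\nabla Z+(p-2)\,e\otimes\xi\big).
\]
The matrix $\nabla y$ is symmetric, so Lemma \ref{lemM} applies on $\{R<s_0\}$. Together with \eqref{EG} and $|y|\le C|q|$, it gives
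\[
Q\le-c|Z|^{p-2}|\nabla Z|^2+C\big(\ve_1+\mathbf 1_{\{R\ge s_0\}}\big)|Z|^{p-2}\big(|\nabla Z|^2+|q|^4\big)\quad\text{on }\R^d,
\]
with $c$ and $C$ depending only on $d,p,I,I'$. By \eqref{q4}, for small $\ve_1$ the term containing $\ve_1$ is absorbed by the first term after multiplication by $R$ and integration.

For the pressure, \eqref{A1}, \eqref{A2} and Young's inequality yield
\[
R^i|Z^i|^{p-1}|\nabla h^i|\le C\Theta\sum_j\min\{R^i,R^j\}|Z^i|^{p-1}|Z^j|\le C\Theta\sum_jR^j|Z^j|^p .
\]
This proves \eqref{Lp}.
\end{proof}

\begin{lemma}\label{lemU}
If $\ve_0\le\ve_1(d,p_0,I,I)$, then on $[0,T)$
\begin{equation}\label{Lp0}
\int R|Z|^{p_0}\le C,\qquad \|R\|_{L^\infty}+\|R-\bar R\|_{L^2}\le C .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Lp} with $I'=I$ and $s_0=\infty$, Lemma \ref{lemE} and Gr\"onwall's lemma. It implies $\|\nabla R^{1/p_0}\|_{L^{p_0}}\le C$. The bound on $\|\varphi\|_{L^2}$ gives $\int_BR\le C$ for every unit ball $B$. Since $p_0>d$, Morrey's inequality shows that $R\le C$. Then $|R-\bar R|\le C|\varphi|$.
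\end{proof}

The number $\ve_0$ is now fixed. From here on $R^\pm$ and $\Theta$ are bounded.

\subsection{Higher-order weighted estimates}

\begin{lemma}\label{lemHk}
For $b\ge1$ and $k\ge1$,
\begin{equation}\label{Hk}
\ddt\int R^b|\nabla^kZ|^2+c\int R^b|\nabla^{k+1}Z|^2\le C\int R^b|Z|^{2k+4}+C\int R^b|\nabla^kh|^2,
\end{equation}
where $c$ and $C$ depend only on $b$, $k$ and the constitutive laws. Moreover,
\begin{equation}\label{hk}
\int (R^i)^b|\nabla^kh^i|^2\le C\sum_j\int R^j[q^j]_{k-1}^{2k},
\end{equation}
with a constant that depends in addition only on the upper bound of $R^\pm$.
\end{lemma}

\begin{proof}
Since $u$ and $q$ are linear in $Z$ with coefficients in $\mathcal B$, equation \eqref{Zeq} has the form
\[
\partial_tZ=\nu\dv(\mathcal M\nabla Z)+\mathcal N-\nu^{-1}(\nabla h,0).
\]
Here $\mathcal N$ is a linear combination of the entries of $Z\otimes\nabla Z$ and $Z\otimes Z\otimes Z$, with coefficients in $\mathcal B$. Applying $\nabla^k$, we find
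\[
\big|\partial_t\nabla^kZ-\nu\dv(\mathcal M\nabla\nabla^kZ)+\nu^{-1}(\nabla\nabla^kh,0)\big|\le C\big(|Z||\nabla^{k+1}Z|+[Z]_k^{k+3}\big).
\]
We also have $|\nabla R^b|\le CR^b|Z|$ and $|\partial_tR^b|\le CR^b[Z]_1^2$. Test with $R^b\nabla^kZ$, and integrate by parts once in the diffusion and pressure terms. Each derivative of $y$ is a gradient, so \eqref{M2} applies, and
\[
\ddt\int R^b|\nabla^kZ|^2+c\int R^b|\nabla^{k+1}Z|^2\le C\int R^b\big([Z]_k^{k+2}+|\nabla^kh|\big)\big(|\nabla^{k+1}Z|+[Z]_k^{k+2}\big).
\]
Young's inequality and Lemma \ref{lemGN} with $n=k+1$ give \eqref{Hk}.

Next regard $h^i$ as a function of $(\ell^+,\ell^-)$. Then $\nabla^kh^i$ is a sum of terms
\[
\partial_{\ell^{j_1}}\cdots\partial_{\ell^{j_r}}h^i\ \nabla^{k_1}q^{j_1}\otimes\cdots\otimes\nabla^{k_r}q^{j_r},\qquad (k_1+1)+\dots+(k_r+1)=k .
\]
In each term, pick the index $j\in\{j_1,\dots,j_r\}$ for which $[q^j]_{k-1}$ is largest. By \eqref{A1}, the term is bounded by $C\omega_{ij}[q^j]_{k-1}^k$. Since $\omega_{ij}\le\Theta$, inequality \eqref{A2} gives $R^i\omega_{ij}^2\le CR^j$, and \eqref{hk} follows.
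\end{proof}

We now show that $Z$ is bounded away from vacuum.

\begin{lemma}\label{lemaway}
There is $b\geq1$ such that $|Z|\le CR^{-b/2}$ on $[0,T)\times\R^d$.
\end{lemma}

\begin{proof}
Let $n\in\{2,3\}$ and $N=2n+2$. We claim that for $b$ large and every $\ve>0$,
\begin{equation}\label{sub}
\int R^b|Z|^N\le\ve\int R^b|\nabla^nZ|^2+C_\ve .
\end{equation}
Put $\mathcal J:=\int R^b(|\nabla^nZ|^2+|Z|^N)$, $\psi:=R^b|Z|^{N-1}$ and $d':=d/(d-1)$. By Sobolev's inequality and Lemma \ref{lemGN},
\[
\|\psi\|_{L^{d'}}\le C\|\nabla\psi\|_{L^1}\le C\int R^b[Z]_1^N\le C\mathcal J .
\]
Since $p_0<N<(N-1)d'$, there is $\theta\in(0,1)$ with $N=\theta(N-1)d'+(1-\theta)p_0$. The number
\[
\lambda:=\theta d'=\frac{(N-p_0)d'}{(N-1)d'-p_0}
\]
is less than $1$ precisely because $p_0>d$. If $b\ge1/(1-\lambda)$, then $R^b\le CR^{b\lambda+1-\theta}$. H\"older's inequality and \eqref{Lp0} give
\[
\int R^b|Z|^N\le C\Big(\int\psi^{d'}\Big)^\theta\Big(\int R|Z|^{p_0}\Big)^{1-\theta}\le C\mathcal J^\lambda,
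\]
and \eqref{sub} follows from Young's inequality.

Fix $b$ so that \eqref{sub} holds for both values of $n$. Use \eqref{Hk} and \eqref{hk} with $k=2$, and \eqref{sub} with $n=3$. Since $[q]_1^4\le C(|q|^4+|\nabla q|^2)$, we get
\[
\ddt\int R^b|\nabla^2Z|^2\le C+C\mathcal D .
\]
By Lemma \ref{lemE}, $\int R^b|\nabla^2Z|^2\le C$. Then \eqref{sub} with $n=2$ and Lemma \ref{lemGN} give $\int R^b[Z]_2^6\le C$. We have $|\nabla^2(R^{b/2}Z)|\le CR^{b/2}[Z]_2^3$ and $\|R^{b/2}Z\|_{L^2}\le C$. Hence $R^{b/2}Z$ is bounded in $H^2\subset L^\infty$.
\end{proof}

Assumption (H4) will be used through the following consequence. As a function of $\log s$, the coefficient $a$ has bounded derivatives of all orders. Landau's interpolation inequality on unit intervals, applied twice, therefore gives
\begin{equation}\label{H4}
|a(s)-1|+|\dot a(s)|+|\ddot a(s)|\le Cs^{\delta/4}\qquad(s>0).
\end{equation}

\begin{lemma}\label{lemall}
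Part {\rm(b)} of Proposition \ref{prop} holds. Under its hypotheses, for all $k\ge0$ and $\theta>0$,
\begin{equation}\label{pointwise}
|\nabla^kZ|\le C_{k,\theta}R^{-\theta}\qquad\text{on }[0,T)\times\R^d .
\end{equation}
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{moments}
\int R|Z|^p\le C_p\qquad\text{for every }p>2 .
\end{equation}
If $R^\pm$ are bounded below, then $Z$ is bounded by Lemma \ref{lemaway}, and \eqref{moments} follows from Lemma \ref{lemE}.

Suppose instead that (H4) holds. Let $I'\subset J_p$ be a compact interval containing $1$ in its interior. By \eqref{H4}, the hypothesis of Lemma \ref{lemp} holds for some $s_0>0$. That lemma uses another value of $\eta$, which is harmless in view of \eqref{equiv}. On $\{R\ge s_0\}$ the field $Z$ is bounded, by Lemma \ref{lemaway}. So the last term of \eqref{Lp} is at most $C\mathcal D$, and Gr\"onwall's lemma gives \eqref{moments}.

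Next we show by induction that
\begin{equation}\label{ind}
\int R[Z]_k^{2k+2}\le C_k\qquad(k\ge0).
\end{equation}
For $k=0$ this is Lemma \ref{lemE}. Assume it for $k-1$. By \eqref{hk} and \eqref{moments}, the right-hand side of \eqref{Hk} with $b=1$ is bounded. Thus $\int R|\nabla^kZ|^2\le C$, and Lemma \ref{lemGN} gives \eqref{ind}.

By \eqref{ind}, $\int R|\nabla^kZ|^r$ is bounded for $r=(2n+2)/(k+1)$ and all $n\ge k$. By H\"older's inequality it is bounded for all $r\ge2$. This is (b). Finally,
\[
\big|\nabla(R^{1/r}\nabla^kZ)\big|\le CR^{1/r}\big(|\nabla^{k+1}Z|+|Z||\nabla^kZ|\big),
\]
so $R^{1/r}\nabla^kZ$ is bounded in $W^{1,r}\subset L^\infty$ for every $r>d$. This gives \eqref{pointwise}.
\end{proof}

\subsection{The lower bound of the densities}

\begin{lemma}\label{lemlow}
If {\rm(H4)} holds, then $|w^\pm|\le C$ and $R^\pm\ge C^{-1}$ on $[0,T)\times\R^d$.
\end{lemma}

\begin{proof}
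Recall that $\mathbb T-\nabla q=(a-1)\nabla q+\dot a(q\otimes q-\frac12|q|^2{\rm Id})$. By \eqref{H4}, \eqref{A1} and \eqref{A4}, the force in \eqref{weq} satisfies
\[
|F^i|\le C(R^i)^{\delta/4}[q^i]_2^3+C\sum_j(R^j)^{\delta_0}|q^j| .
\]
By \eqref{pointwise} with $\theta$ small, the right-hand side is bounded. The drift in \eqref{weq} is bounded on each $[0,T']$ with $T'<T$. The maximum principle, applied to each component, gives
\[
\|w(t)\|_{L^\infty}\le M:=C\big(\|w(0)\|_{L^\infty}+T\big).
\]
Now $|q|^2-w\cdot q\ge-M^2/4$, and $\|e^{t\Delta}\dv w\|_{L^\infty}\le Ct^{-1/2}\|w\|_{L^\infty}$. Duhamel's formula for \eqref{leq} and the positivity of the heat kernel yield
\[
\ell(t,x)\ge\inf\log R_0-\frac{\nu t}{4}M^2-C\sqrt{\nu t}\,M .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Local existence and uniqueness are given by Lemma \ref{lemloc}. Suppose that $T^*<\infty$, and apply Proposition \ref{prop} with $T=T^*$. By (a), the densities $R^\pm$ are bounded.

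If they were also bounded below by a positive constant, then (b) would bound $Z^\pm$ in every $H^k$. With (a), this would bound $\log(R^\pm/\bar R^\pm)$ and $u^\pm$ in every $H^k$, contradicting Lemma \ref{lemloc}. Hence $\inf\min\{R^+,R^-\}=0$.

Under (H4) this is excluded by (c), so $T^*=\infty$. On each $[0,T]\times\R^d$, the pair $\mathbf R$ stays in a compact subset of $(0,\infty)^2$, which gives \eqref{bounds}. Theorems \ref{thm2} and \ref{thm1} are proved. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec3}
In this section $d=3$ and $f\equiv0$. The solution is global by Theorem \ref{thm2}, and all constants are independent of time. Put
\[
Y_k:=\sum\int R|\nabla^kZ|^2,\qquad \mathcal P:=\int\frac{|\nabla\Pi_0|^2}{K_0}.
\]

\subsection{Uniform bounds of the densities}
Since $g^\pm=0$, the right-hand side of \eqref{en3} vanishes. Using \eqref{equiv}, we get
\begin{equation}\label{total}
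\sup_{t\ge0}Y_0+\int_0^\infty(Y_1+\mathcal P)\,{\rm d}t\le C .
\end{equation}
By \eqref{q4} with $p=2$ and the formula for $\nabla y$, we have $\int R(|q|^4+|\nabla q|^2)\le CY_1$. Then \eqref{agmon} gives
\begin{equation}\label{small}
\|\sqrt{R^\pm}-\sqrt{\bar R^\pm}\|_{L^\infty}^4\le CY_1 .
\end{equation}
So there is $\ve_2\in(0,1)$ such that $Y_1\le\ve_2$ implies $\bar R^\pm/2\le R^\pm\le2\bar R^\pm$. At such times $\int R|\nabla h|^2\le C\mathcal P$, because $\nabla h^\pm=\nabla\Pi_0/\rho^\pm$. Also $\int R|Z|^6\le CY_1^3$ by Sobolev's inequality. Hence \eqref{Hk} with $b=k=1$ gives
\[
Y_1'\le C_1(Y_1+\mathcal P)\qquad\text{whenever }Y_1\le\ve_2 .
\]
Let $0<\ve\le\ve_2$. By \eqref{total}, there is $t_\ve$ such that
\[
Y_1(t_\ve)+C_1\int_{t_\ve}^\infty(Y_1+\mathcal P)\,{\rm d}t<\ve .
\]
A continuity argument shows that $Y_1<\ve$ on $[t_\ve,\infty)$. Thus $Y_1\to0$, and $\|R^\pm-\bar R^\pm\|_{L^\infty}\to0$ by \eqref{small}. Combined with \eqref{bounds} on $[0,t_{\ve_2}]$, this gives \eqref{bounds} uniformly in time.

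\subsection{Derivatives of arbitrary order}
We now know that $Z^\pm$ are bounded in $H^1$, and that weighted and unweighted norms are equivalent. Let $k\ge2$, and assume that $Z^\pm$ are bounded in $H^{k-1}\subset L^{2k}$. By \eqref{hk} and Lemma \ref{lemGN}, $\int R|\nabla^kh|^2\le C$. The Gagliardo--Nirenberg inequality and the bound on $\|Z\|_{L^6}$ give
\[
\int|Z|^{2k+4}\le C\|\nabla^{k+1}Z\|_{L^2}^{(k-1)/k}.
\]
Moreover $Y_k\le C(Y_{k+1}+Y_0)$. Therefore \eqref{Hk} with $b=1$ yields $Y_k'+cY_k\le C$, and $Y_k$ is bounded.

By induction, $Z^\pm$ are bounded in every $H^k$. Interpolating with $Y_1\to0$, we find $\|\nabla Z^\pm\|_{H^k}\to0$ for all $k$. In $\R^3$ this implies $\|Z^\pm\|_{W^{k,\infty}}\to0$ for all $k$. The theorem follows from $q=y/\chi$, $u=\nu(w-q)$ and $\nabla R=Rq$. \qed

\appendix
\section{The pressure relation}\label{appA}
Assume (H1) and (H2). For $\mathbf R\in(0,\infty)^2$, the function $\alpha\mapsto P^+(R^+/\alpha)-P^-(R^-/(1-\alpha))$ has negative derivative and maps $(0,1)$ onto $\R$. So $\alpha^\pm$ and $\rho^\pm$ are well-defined smooth functions of $\mathbf R$. Set
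\[
\Pi^i:=P^i(\rho^i),\qquad \zeta^i:=\frac{\Pi^i}{\rho^i},\qquad \Theta:=\zeta^++\zeta^-,\qquad \omega_{ij}:=\alpha^j\zeta^i .
\]
Let $\gamma_*:=\min_i\inf\gamma^i>1$ and $\delta_0:=1-1/\gamma_*$. Let $\Gamma:=3$ if $d=3$, and $\Gamma:=\max_i\sup\gamma^i$ if $d=2$. Then $P^i(s)/s^{\gamma_*}$ is nondecreasing, and $P^i(s)\le Cs^\Gamma$ for $s\ge1$. We write $\partial_{\ell^j}=R^j\partial_j$, where $\partial_j=\partial/\partial R^j$.

\begin{lemma}\label{lemP}
For all $i,j$ and all multi-indices $\beta$,
\begin{align}
|\partial_\ell^\beta\partial_{\ell^j}h^i|&\le C_\beta\,\omega_{ij},\label{A1}\\
R^i\omega_{ij}&\le C\Theta\min\{R^i,R^j\},\label{A2}\\
\Theta&\le C(1+|\mathbf R|)^{\Gamma-1},\label{A3}\\
\omega_{ij}&\le C_L(R^j)^{\delta_0}\qquad\text{if }|\mathbf R|\le L.\label{A4}
\end{align}
\end{lemma}

\begin{proof}
Since $P^-(s)/s$ is increasing, $P^-(R^-)\le\alpha^-\Pi^-$. So (H2) and $\Pi^+=\Pi^-+f(R^-)$ show that $\Pi^+/\Pi^-$ is bounded above and below by positive constants. They also show that the functions
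\[
f_k:=\frac{((s\partial_s)^kf)(R^-)}{\alpha^-\Pi^-},\qquad k\ge0,
\]
are bounded. Put $K^i:=\gamma^i(\rho^i)\Pi^i$ and $K:=(\alpha^+/K^++\alpha^-/K^-)^{-1}$. Differentiating $\sum R^i/\rho^i=1$ and the pressure relation, we get
\begin{equation}\label{dP}
\partial_{\ell^+}\Pi^\pm=K\alpha^+,\qquad
\partial_{\ell^-}\Pi^+=K\alpha^-\Big(1+\frac{\alpha^-f_1\Pi^-}{K^-}\Big),\qquad
\partial_{\ell^-}\Pi^-=K\alpha^-\Big(1-\frac{\alpha^+f_1\Pi^-}{K^+}\Big).
\end{equation}
Let $\mathcal A$ be the algebra of bounded functions of $\mathbf R$ generated by the constants and by
\[
\alpha^i,\qquad \Pi^i/\Pi^j,\qquad 1/\gamma^i(\rho^i),\qquad ((s\partial_s)^k\gamma^i)(\rho^i),\qquad f_k,\qquad K/\Pi^- .
\]
By \eqref{dP}, $\partial_{\ell^j}\log\Pi^i\in\alpha^j\mathcal A$. Hence $\partial_{\ell^j}\log\rho^i$ and $\partial_{\ell^j}\log\alpha^i$ belong to $\mathcal A$. It follows that $\partial_{\ell^j}$ maps each of the first five types of generators into $\mathcal A$. The same is true of $K/\Pi^-$, because its reciprocal is a polynomial in those generators. So $\mathcal A$ is stable under $\partial_{\ell^\pm}$, and then so is $\alpha^j\zeta^i\mathcal A$. This last set contains $\partial_{\ell^j}h^i=\zeta^i\partial_{\ell^j}\log\Pi^i$, which proves \eqref{A1}.

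Next, $R^i\omega_{ij}=\alpha^i\alpha^j\Pi^i$ is bounded both by $\alpha^i\Pi^i=R^i\zeta^i$ and by $C\alpha^j\Pi^j=CR^j\zeta^j$. This is \eqref{A2}.

One of the volume fractions is at least $1/2$, so $\Pi^\pm\le C(1+|\mathbf R|)^\Gamma$. If $\rho^i\le1$, then $\zeta^i\le C$. Otherwise $\zeta^i\le C(\Pi^i)^{1-1/\Gamma}$. This gives \eqref{A3}.

If $|\mathbf R|\le L$, then $\rho^\pm$ are bounded, so $\Pi^i\le C(\rho^i)^{\gamma_*}\le C\rho^i$. Therefore $\zeta^i\le C(\Pi^i)^{\delta_0}\le C(\Pi^j)^{\delta_0}\le C(\rho^j)^{\delta_0}$. As $\alpha^j\le(\alpha^j)^{\delta_0}$, we obtain \eqref{A4}.
\end{proof}

Denote by $\rho_0^i$, $h_0^i$, $K_0$ and $\Pi_0=\Pi_0^\pm$ the functions of $\mathbf R$ obtained when $f$ is replaced by $0$.

\begin{lemma}\label{lemW}
There are a smooth convex function $W\ge0$ and smooth bounded functions $g^\pm$ on $(0,\infty)^2$, all vanishing at $\bar{\mathbf R}$, such that
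\[
h^i-h^i(\bar{\mathbf R})=\partial_iW+g^i,\qquad \partial_i\partial_jW=\frac{K_0}{\rho_0^i\rho_0^j}=\frac{\partial_i\Pi_0\,\partial_j\Pi_0}{K_0}.
\]
If $f\equiv0$, then $g^\pm=0$.
\end{lemma}

\begin{proof}
By \eqref{dP}, $\partial_j\Pi_0=K_0/\rho_0^j$ and $\partial_jh_0^i=K_0/(\rho_0^i\rho_0^j)$. The latter matrix is symmetric and nonnegative. So there is a convex $W$ with $W(\bar{\mathbf R})=0$ and $\partial_iW=h_0^i-h_0^i(\bar{\mathbf R})$, and then $W\ge0$. It remains to bound $h^i-h_0^i$.

The expression $\sum R^i/(P^i)^{-1}(\pi^i)$ is strictly decreasing in each $\pi^i$. It equals $1$ both at $(\Pi^+,\Pi^-)$ and at $(\Pi_0,\Pi_0)$. Hence $\Pi_0$ lies between $\Pi^+$ and $\Pi^-$, and $|\Pi^i-\Pi_0|\le\sup|f|$. We have $h^i=H^i(\Pi^i)$ and $h_0^i=H^i(\Pi_0)$, where $H^i(0)=0$ and $(H^i)'=1/(P^i)^{-1}$. Since $H^i$ is increasing and concave, $|h^i-h_0^i|\le H^i(\sup|f|)$.
\end{proof}

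\section{Coercivity and weighted interpolation}\label{appB}

\begin{lemma}\label{lemM}
Let $p>2$ and let $I'\subset J_p$ be compact. There are $\eta\in(0,1)$ and $c>0$ with the following property. Let $a\in I'$, and define $\chi,\sigma,\mathcal M$ by \eqref{defZ} and \eqref{defM}. Let $\Xi=(X,Y)\in\R^{2d\times d}$ with $Y$ symmetric, let $e\in\R^{2d}$ be a unit vector, and put $\xi=\Xi^\top e$. Then
\begin{equation}\label{M1}
\mathcal M\Xi:\big(\Xi+(p-2)\,e\otimes\xi\big)\ge c|\Xi|^2 .
\end{equation}
Moreover,
\begin{equation}\label{M2}
\mathcal M\Xi:\Xi\ge c|\Xi|^2,\qquad |\sigma-\chi|\le2-2c .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Xi':=\Xi+(p-2)e\otimes\xi$. Then
\[
\Xi:\Xi'=|\Xi|^2+(p-2)|\xi|^2,\qquad |\Xi'|^2=|\Xi|^2+p(p-2)|\xi|^2 .
\]
In particular $|\Xi|\le|\Xi'|\le(p-1)|\Xi|$. Note also that $|\sigma|\le\chi$ and $\chi^2\le|a-1|+\eta$.

\emph{Case $a\le1$.} We have $p\,\Xi:\Xi'=(p-1)|\Xi|^2+|\Xi'|^2\ge2\sqrt{p-1}\,|\Xi||\Xi'|$ and $|\mathcal M\Xi-\Xi|\le\chi|\Xi|$. Hence
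\[
\mathcal M\Xi:\Xi'\ge\Big(\frac{2\sqrt{p-1}}{p}-\chi\Big)|\Xi||\Xi'| .
\]
The condition $a>(1-2/p)^2$ means that $1-a<4(p-1)/p^2$. So the bracket is uniformly positive for small $\eta$.

\emph{Case $a\ge1$.} Here $0\le\chi-\sigma\le\eta/\chi\le\sqrt\eta$. Write
\[
\mathcal M\Xi=\Xi+\chi(Y,-X^\top)+(\sigma-\chi)(Y,0).
\]
Since $Y$ is symmetric, $(Y,-X^\top):\Xi=0$. Therefore
\begin{align*}
\mathcal M\Xi:\Xi'&\ge|\Xi|^2+(p-2)|\xi|^2-(p-2)\chi|\Xi||\xi|-(p-1)\sqrt\eta\,|\Xi|^2\\
&\ge\Big(1-\frac{p-2}{4}(a-1+\eta)-(p-1)\sqrt\eta\Big)|\Xi|^2 .
\end{align*}
As $a<(p+2)/(p-2)$, the bracket is again uniformly positive for small $\eta$. This proves \eqref{M1}.

The $d\times2d$ matrix $\Xi^\top$ has a nontrivial kernel. Choosing $e$ in it gives the first part of \eqref{M2}. Taking $X=Y$ there gives the second.
\end{proof}

\begin{lemma}\label{lemGN}
Let $b,n\ge1$. Let $R$ be smooth and bounded above and below by positive constants, and let $U\in H^\infty$ satisfy $|\nabla\log R|\le C_0|U|$. Then, for every $\ve>0$,
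\[
\int R^b[U]_{n-1}^{2n+2}\le\ve\int R^b|\nabla^nU|^2+C\int R^b|U|^{2n+2},\qquad C=C(\ve,d,n,b,C_0).
\]
In particular, $\int R^b[U]_n^{2n+2}\le C\int R^b\big(|\nabla^nU|^2+|U|^{2n+2}\big)$.
\end{lemma}

\begin{proof}
Put $N=2n+2$, $r_k=N/(k+1)$ and $X_k=(\int R^b|\nabla^kU|^{r_k})^{1/N}$ for $0\le k\le n$. For $1\le k<n$ we have $r_k>2$, and an integration by parts gives
\[
X_k^N\le C\int R^b|\nabla^{k-1}U||\nabla^kU|^{r_k-2}\big(|\nabla^{k+1}U|+|U||\nabla^kU|\big).
\]
By H\"older's inequality,
\begin{equation}\label{convex}
X_k^{2k+2}\le CX_{k-1}^k\big(X_{k+1}^{k+2}+X_0X_k^{k+1}\big).
\end{equation}
We claim that $X_k\le\ve X_{k+1}+C_\ve X_0$ for all $\ve>0$ and $0\le k<n$. This is trivial for $k=0$. Suppose that $X_{k-1}\le\ve'X_k+C_{\ve'}X_0$. If $X_k\le(1+C_{\ve'}/\ve')X_0$, there is nothing to prove. Otherwise $X_{k-1}\le2\ve'X_k$ and $X_0\le X_k$, so \eqref{convex} gives
\[
X_k^{k+2}\le C(2\ve')^k\big(X_{k+1}^{k+2}+X_k^{k+2}\big).
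\]
For small $\ve'$ this implies $X_k\le\ve X_{k+1}$, and the claim follows. Iterating it gives $X_k\le\ve X_n+C_\ve X_0$ for all $k<n$, which is the assertion.
\end{proof}

\section{Local well-posedness}\label{appC}

\begin{lemma}\label{lemloc}
Under {\rm(H1)--(H3)}, the problem \eqref{sys}--\eqref{data} has a unique maximal smooth solution on an interval $[0,T^*)$. If $T^*<\infty$, then $\sum\big(\|\log(R/\bar R)\|_{H^4}+\|u\|_{H^3}\big)$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
This is the usual argument for quasilinear parabolic systems; see \cite{DD,HL} for one fluid. We verify the structure it needs. Let $n:=\int_{\bar R}^R\chi(s)s^{-1}{\rm d}s$, so that $y=\nabla n$. The map $\ell\mapsto n$ is a diffeomorphism of $\R$, and it and its inverse have bounded derivatives. By \eqref{weq} and \eqref{leq}, the system is equivalent to
\[
\partial_tn-\nu\Delta n+\nu\chi\dv w=\mathcal N_1,\qquad
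\partial_tw-\nu\Delta w-\nu\sigma\nabla\Delta n=\mathcal N_2-\nu^{-1}\nabla h .
\]
Here $\mathcal N_1$ is quadratic in $Z=(w,\nabla n)$, and $\mathcal N_2$ is a combination of $Z\otimes\nabla Z$ and $Z\otimes Z\otimes Z$, with coefficients smooth in $n$. The two phases are coupled only through the lower-order term $\nabla h$.

Evaluate $\chi$ and $\sigma$ at a given function in $L^\infty_tH^4$, and test the resulting linear system with $(n-\Delta n,w)$. By \eqref{M2} and $\|\dv w\|_{L^2}\le\|\nabla w\|_{L^2}$, the top-order terms satisfy
\[
\int\big(|\Delta n|^2+|\nabla w|^2+(\sigma-\chi)\Delta n\dv w\big)\ge c\int\big(|\Delta n|^2+|\nabla w|^2\big).
\]
This G\aa rding inequality gives solvability of the linear problem. After differentiation, it gives an estimate in $L^\infty_t(H^4\times H^3)\cap L^2_t(H^5\times H^4)$ for sources in $L^2_t(H^3\times H^2)$.

The right-hand sides above map bounded sets of $H^4\times H^3$ into bounded sets of $H^3\times H^2$. So the Picard iterates stay bounded on a time interval that depends only on the $H^4\times H^3$ norm of the data. On such an interval they contract in $L^\infty_t(H^1\times L^2)\cap L^2_t(H^2\times H^1)$. The same estimate for differences gives uniqueness. Moser's product and commutator inequalities propagate all higher Sobolev norms as long as the $H^4\times H^3$ norm is bounded.
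\end{proof}

\end{document}
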